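\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rc}{\mathcal{R}}

\title{\textbf{A Short Proof of the Coarse Revenue Guarantee in the First-Price Auction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \citet{Zhang2026} determines the lowest expected revenue of a common-value first-price auction over all information structures and all Bayes coarse correlated equilibria. I give a simpler proof, valid for every non-degenerate prior. It rests on one inequality that holds at every bid profile: the price plus a weighted integral of a buyer's payoffs from fixed bids is at least a function of the value alone. Zhang's equilibrium satisfies it with equality. This inequality replaces the reduction to identical play, the limiting argument for ties, the rearrangement inequality, and the concavity lemma of the original proof.
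\end{abstract}

\section{Introduction}

How little can a first-price auction raise when nothing is known about what the bidders know? \citet{BBM2017} answer this question for Bayesian bidders. \citet{Zhang2026} answers it for bidders with a common value who are only assumed to do as well, on average, as they would with any fixed bid. The lowest revenue compatible with that assumption is the \textbf{coarse revenue guarantee} (CRG). Zhang shows that it solves an equation in one unknown, and that it is reached when all buyers submit the same bid, which is zero at low values and increasing afterwards.

Checking that this play is an equilibrium takes a few lines. The work lies in showing that no other equilibrium raises less, and the original proof uses four tools for that purpose. A pooling construction turns an arbitrary equilibrium into one with identical bids. A limiting argument deals with ties. The Hardy--Littlewood rearrangement inequality bounds each quantile of the bid distribution. Finally, a concavity lemma shows that the equation has one root and locates every equilibrium relative to it. This paper proves the theorem without any of the four.

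\paragraph{One inequality}
Let a buyer deviate to the bid that Zhang's equilibrium prescribes at quantile $q$, and give this deviation the weight $dq/q$. Whatever the others bid, the price plus the weighted deviation payoff is at least a quantity $\varphi(v)$ that depends only on the value. The reason is that a weighted average of two numbers is at least the smaller one. Because the statement holds profile by profile, the distribution of the bids never has to be examined, and ties need no separate treatment.

\paragraph{From the inequality to the theorem}
The expectation of $\varphi(v)$ is fixed by the prior, and Zhang's equilibrium makes the inequality tight. Comparing any other equilibrium with it gives a linear inequality in revenue, which is the lower bound. The comparison works at every root of the equation. Each root therefore determines the guarantee, so there can be only one.

\medskip
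Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:ineq} proves the inequality. Section \ref{sec:char} states the characterization, and Section \ref{sec:conc} concludes. The Appendix derives the characterization from the inequality.

\section{Related Literature}\label{sec:lit}

The argument draws on three lines of work: coarse equilibria of auctions, smoothness, and duality in robust auction design.

First, the theorems proved here are Theorems 1 and 6 of \citet{Zhang2026}. The worst-case equilibrium, its description by quantiles, and the check that it is an equilibrium all come from that paper. What is new is the proof of the lower bound and of uniqueness. Zhang's results for heterogeneous values (Theorems 4 and 5 there) specialize to a second proof of the lower bound, which avoids pooling but still needs the other three tools. I know of no further proof. The case of a known value is due to \citet[Theorem 5]{FLN2016}, who bound the distribution function of the price. Like them, I apply the equilibrium constraint to a buyer whose payoff is at most the average.

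Second, the idea of adding the price to the payoff from a randomized deviation, and bounding the sum at every bid profile, is the smoothness method of \citet{ST2013}. Proposition \ref{prop:key} extends their first-price inequality to a deviator who does not know the value, and Example \ref{ex:known} recovers theirs. \citet[Remark 1]{CKST2013} point out the minimax relation between their deviation and a worst-case distribution of prices. \citet{Chemla2026} also averages over deviations, to bound revenue in approximate correlated equilibria with known values.

Third, \citet{Du2018} and \citet{BD2021} obtain revenue guarantees under common values by linear programming duality, attaching multipliers to the incentive constraints and minimizing separately at each value. The weights $dq/q$ are such multipliers for the coarse constraints. They are verified directly, so no duality theorem is used.

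\section{Model}\label{sec:model}

\subsection{Setup}
One good is offered to $N\ge2$ risk-neutral buyers who share a value $v\in[0,\bar v]$. The prior $\mu$ of $v$ has distribution function $F$ and mean $m>0$. It is \emph{non-degenerate} if it is not a point mass. Buyer $i$ bids $a_i\in[0,\bar v]$. A highest bidder, chosen uniformly if there are several, receives the good and pays their bid. If $y_i(a)$ is the probability that $i$ wins at the profile $a$, then $i$'s payoff is $u_i(v,a)=y_i(a)(v-a_i)$, and
\begin{equation}\label{eq:sum}
\sum_i u_i(v,a)=v-\max_j a_j .
\end{equation}

\subsection{Information and Coarse Obedience}
An \emph{information structure} is a joint law of the value and one signal per buyer, under which $v$ has law $\mu$. A \emph{decision rule} assigns a distribution of bid profiles, measurably, to each profile of signals. Together they determine a joint law of $(v,a)$.

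\begin{definition}[Bayes Coarse Correlated Equilibrium]
The decision rule is a \emph{Bayes coarse correlated equilibrium} (BCCE) of the information structure if
\[
\E[u_i(v,a)]\;\ge\;\E[u_i(v,\delta,a_{-i})]\qquad\text{for all }i\text{ and all }\delta\in[0,\bar v].
\]
\end{definition}

Its revenue is $R=\E[\max_j a_j]$. The guarantee $CRG$ is the infimum of $R$ over all information structures and all their BCCE. Play is \emph{identical} if $a_1=\dots=a_N$ with probability one.

\section{The Deviation Inequality}\label{sec:ineq}

Let $w(q)=\inf\{x\in[0,\bar v]:F(x)\ge q\}$ be the quantile function of the prior. It is nondecreasing, and $w(U)$ has law $\mu$ when $U$ is uniform on $(0,1)$. Following \citet{Zhang2026}, define for $q\in(0,1]$ and $K\in[0,m]$
\[
\Phi(q)=\int_0^q w(s)\,ds,\qquad
\psi_K(q)=\frac{\max\{\Phi(q)-K,\,0\}}{q},\qquad
\Rc(K)=\int_0^1\psi_K(q)\,dq .
\]

Fix $K\in(0,m)$, write $\psi=\psi_K$, and take $t\in(0,1)$ with $\Phi(t)=K$. Then $\psi=0$ on $(0,t]$. On $[t,1]$ the function $\psi$ is Lipschitz and $q\psi(q)=\Phi(q)-K$. Differentiating this identity gives
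\begin{equation}\label{eq:ode}
\psi'(q)=\frac{w(q)-\psi(q)}{q}>0\qquad\text{for almost every }q\in(t,1),
\end{equation}
where the sign follows from $w(q)\ge\Phi(q)/q>\psi(q)$. Thus $\psi$ increases strictly from $\psi(t)=0$ to $\psi(1)=m-K$.

\begin{proposition}[Deviation Inequality]\label{prop:key}
For every buyer $i$, value $v$, and bid profile $a$,
\begin{equation}\label{eq:key}
\max_j a_j+\int_t^1 u_i\big(v,\psi(q),a_{-i}\big)\,\frac{dq}{q}
\;\ge\;\varphi(v)\coloneqq\int_t^1\big(\min\{v,w(q)\}-\psi(q)\big)\,\frac{dq}{q}.
\end{equation}
Equality holds if $v=w(s)$ and $a_1=\dots=a_N=\psi(s)$ for some $s\in(0,1)$.
\end{proposition}

\begin{proof}
Let $y(q)=y_i(\psi(q),a_{-i})\in[0,1]$. If $y(q)<1$, then $\psi(q)\le\max_ja_j$. The integral of $\psi'$ over the set where $\psi\le\max_ja_j$ is at most $\max_ja_j$, so
\begin{equation}\label{eq:price}
\max_j a_j\;\ge\;\int_t^1(1-y)\,\psi'\,dq\;=\;\int_t^1(1-y)(w-\psi)\,\frac{dq}{q}.
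\end{equation}
The deviation to $\psi(q)$ pays $y(q)(v-\psi(q))$. Hence the left side of \eqref{eq:key} is at least
\begin{equation}\label{eq:avg}
\int_t^1\big((1-y)\,w+y\,v-\psi\big)\,\frac{dq}{q}\;\ge\;\varphi(v).
\end{equation}

Now let $v=w(s)$ and let all bids equal $\psi(s)$. For $q\in(t,1)$ we have $y(q)=0$ if $q<s$ and $y(q)=1$ if $q>s$. Both sides of \eqref{eq:price} then equal $\psi(s)$. Since $w$ is nondecreasing, $(1-y)w+yv=\min\{v,w\}$ at every $q\ne s$, so \eqref{eq:avg} is an equality too.
\end{proof}

To see where the weight comes from, raise the rivals' highest bid from $\psi(q)$ to $\psi(q+dq)$. The seller gains $\psi'(q)\,dq$, and the deviator gives up $(v-\psi(q))\,dq/q$. By \eqref{eq:ode} these amounts cancel when $v=w(q)$.

\begin{example}[A known value]\label{ex:known}
Let $v=1$ with certainty and take $K=1/e$. Then $t=1/e$ and $\psi(q)=1-1/(eq)$ on $[t,1]$. The weights $dq/q$ have total mass one, and they give the bid $\delta=\psi(q)$ the density $1/(1-\delta)$ on $[0,1-1/e]$. Inequality \eqref{eq:key} says that the price plus the expected payoff from this random bid is at least $1-1/e$, which is the inequality of \citet{ST2013}.
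\end{example}

\section{Characterization}\label{sec:char}

\subsection{Main Result}

\begin{theorem}[{\citealp[Theorem 1]{Zhang2026}}]\label{thm:density}
Suppose $\mu$ has a continuous positive density $f$ on $[0,\bar v]$. For a threshold $\hat v\in[0,\bar v]$, put
\[
H(v)=0\quad\text{if }v\le\hat v,\qquad
H(v)=\frac1{F(v)}\int_{\hat v}^v zf(z)\,dz\quad\text{if }v>\hat v .
\]
The system
\begin{equation}\label{eq:system}
\frac{m-R}{N}=\int_0^{\hat v}vf(v)\,dv,\qquad R=\int_0^{\bar v}H(v)f(v)\,dv
\end{equation}
has exactly one solution $(R,\hat v)$, and at this solution $R=CRG>0$. Identical play of the bid $H(v)$ is a BCCE with this revenue.
\end{theorem}

\subsection{The Fixed-Point Form}

Written in quantiles, the result needs no density and allows atoms. Theorem \ref{thm:density} follows from this version by a change of variables.

\begin{theorem}[{\citealp[Theorem 6]{Zhang2026}}]\label{thm:general}
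Let $\mu$ be any non-degenerate prior on $[0,\bar v]$. The equation
\begin{equation}\label{eq:fixed}
m-NK=\Rc(K)
\end{equation}
has exactly one solution $K^*$ in $[0,m]$. It satisfies $0<K^*<m$ and
\[
CRG=m-NK^*>0 .
\]
A BCCE with this revenue is obtained by drawing $U$ uniformly, setting $v=w(U)$, and having every buyer bid $\psi_{K^*}(U)$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:proofs}. The proof takes any root of \eqref{eq:fixed} and checks that the associated play is a BCCE. It then takes the expectation of \eqref{eq:key} twice, once under that play and once under an arbitrary BCCE, and subtracts.

\begin{example}[Uniform values]
Let $N=2$ and $w(q)=q$. The root of \eqref{eq:fixed} has $t\approx0.673$. The weights have total mass $\log(1/t)\approx0.396$, and $\E[\varphi(v)]=(1-t)^2/4+t(1-t)/2\approx0.1368$. In a BCCE with revenue $R$, one buyer earns at most $(1/2-R)/2$, and no fixed bid earns that buyer more. Up to rounding, \eqref{eq:key} therefore gives $R+0.198\,(1/2-R)\ge0.1368$, or $R\ge0.047$. This is the guarantee computed by \citet{Zhang2026}.
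\end{example}

\section{Conclusion}\label{sec:conc}

The coarse revenue guarantee is certified by a single randomized deviation, which depends only on the prior and the number of buyers. Revenue can fall below the guarantee only if some buyer would gain from that deviation. I have treated only pure common values without a reserve price. Whether similar weights shorten the proofs of Zhang's results on reserve prices, or sharpen the bounds for heterogeneous values, is not addressed here.

\appendix

\section{Proofs for Section \ref{sec:char}}\label{app:proofs}

\subsection*{Proof of Theorem \ref{thm:general}}

\paragraph{Step 1: a root exists.}
The ratio $\Phi(q)/q$ is the mean of $w$ over $(0,q)$. As $w$ is nondecreasing and not constant on $(0,1)$, this mean is below $m$ for every $q<1$. Hence $0\le\psi_K\le m$, and $\Rc$ is continuous by dominated convergence. The function $NK+\Rc(K)$ is less than $m$ at $K=0$ and equals $Nm>m$ at $K=m$. So \eqref{eq:fixed} has a root, and all its roots lie in $(0,m)$.

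Fix any root $K$, with $\psi$, $t$, and $\varphi$ as in Section \ref{sec:ineq}, and put
\[
R^*=m-NK=\int_0^1\psi(q)\,dq>0,\qquad L=\int_t^1\frac{dq}{q}.
\]

\paragraph{Step 2: a BCCE raises $R^*$.}
Let $v=w(U)$, give every buyer the signal $U$, and let all bid $\psi(U)$. Revenue is $R^*$, so each buyer earns $(m-R^*)/N=K$. A fixed bid in $(0,m-K]$ equals $\psi(q)$ for some $q\in(t,1]$. Apart from a null event, it wins exactly when $U<q$, and so it earns
\begin{equation}\label{eq:indiff}
\Phi(q)-q\psi(q)=K .
\end{equation}
A bid $\delta>m-K$ earns $m-\delta<K$, and the bid $0$ earns $\Phi(t)/N=K/N$. This play is therefore a BCCE.

\paragraph{Step 3: no BCCE raises less.}
All integrands in \eqref{eq:key} are bounded, so expectations may be taken inside the integrals. Under the play of Step 2, \eqref{eq:key} is an equality, and \eqref{eq:indiff} gives
\begin{equation}\label{eq:tight}
R^*+L\,\frac{m-R^*}{N}=\E[\varphi(v)].
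\end{equation}
Now take any BCCE of any information structure, with revenue $R$. By \eqref{eq:sum}, some buyer $i$ earns at most $(m-R)/N$, so each fixed bid earns $i$ at most this amount. Applying \eqref{eq:key} to that buyer gives
\begin{equation}\label{eq:any}
R+L\,\frac{m-R}{N}\ge\E[\varphi(v)].
\end{equation}
The right sides of \eqref{eq:tight} and \eqref{eq:any} agree, because $v$ has law $\mu$ in both. Subtracting,
\[
\Big(1-\frac LN\Big)(R-R^*)\ge0 .
\]
The first factor is positive. Indeed, \eqref{eq:ode} gives $\varphi(v)\le\int_t^1\psi'\,dq=m-K<m$, so \eqref{eq:tight} yields $R^*+LK<m=R^*+NK$, that is, $L<N$. Hence $R\ge R^*$.

\paragraph{Step 4: the root is unique.}
Steps 2 and 3 show that $CRG=m-NK>0$, with the infimum attained, for \emph{every} root $K$. So the only root is $(m-CRG)/N$. \qed

\subsection*{Proof of Theorem \ref{thm:density}}

Here $w$ is the inverse of $F$, and the map
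\[
\hat v\;\mapsto\;K=\int_0^{\hat v}zf(z)\,dz=\Phi(F(\hat v))
\]
is a bijection from $[0,\bar v]$ to $[0,m]$. Under it, $H(v)=\psi_K(F(v))$ for $v>0$. Substituting $q=F(v)$ turns \eqref{eq:system} into $R=m-NK$ and $R=\Rc(K)$. The solutions of \eqref{eq:system} thus correspond one-to-one to the roots of \eqref{eq:fixed}, and the common bid $\psi_{K^*}(U)$ equals $H(v)$ when $v=w(U)$. Theorem \ref{thm:general} now gives every claim. \qed

\end{document}
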